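\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Torsion subgroups of tori by counting orbits]{The Noether Problem for torsion subgroups of tori, by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scavia determined the integers $d$ for which $BT[d]$ is retract rational, where $T$ is the norm one torus of a Galois extension of prime power degree. We give a short proof of this classification, and of the periodicity theorem that precedes it. All negative cases follow from one count of the orbits in a $p$-adic permutation lattice, and the positive cases from two explicit presentations. The proof needs no computer calculation and no classification theorem for $p$-groups.
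\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a linear algebraic group over a field $k$, possibly not smooth. The quotients of the generically free representations of $A$ all lie in one stable birational class, which we denote by $BA$. Two forms of the Noether Problem ask whether this class is stably rational, and whether it is retract rational. For constant finite abelian groups they are understood through the work of Swan \cite{swan}, Lenstra \cite{lenstra}, Saltman \cite{saltman} and others.

Scavia \cite{scavia} studied these questions for the $d$-torsion subgroup schemes $T[d]$ of a torus $T$. His main results are the two theorems below. In the first, $e(T)$ is the order of the class of a generic $T$-torsor.

\begin{thm}[{\cite[Theorem 1.1]{scavia}}]\label{periodicity}
For every $k$-torus $T$ and all positive integers $m,n$, the following hold.
\begin{enumerate}[label=(\alph*)]
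\item $BT[m]$ is stably birational to $BT[n]$ whenever $m\equiv\pm n\pmod{e(T)}$.
\item $BT[n]$ is stably birational to $T\times BT$ whenever $e(T)\mid n$.
\item $BT[n]$ is stably rational whenever $n\equiv\pm1\pmod{e(T)}$.
\item Retract rationality of $BT[m]$ depends only on the subgroup of $\Z/e(T)\Z$ generated by $m$. In particular, it holds for all $m$ prime to $e(T)$.
\end{enumerate}
\end{thm}

The second theorem contains most of the difficulty. We merge its five cases into one statement. As in \cite{scavia}, the Klein four-group counts as dihedral.

\begin{thm}[{\cite[Theorem 1.2]{scavia}}]\label{classify}
Let $T=R^{(1)}_{L/k}(\G_m)$, where $L/k$ is Galois and $G=\on{Gal}(L/k)$ is a finite $p$-group, and let $d\geq1$. Then $BT[d]$ is retract rational if and only if at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $p\nmid d$;
\item $G$ is cyclic;
\item $p=2$, $G$ is dihedral, and $4\nmid d$.
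\end{enumerate}
\end{thm}

The only earlier proof of Theorem \ref{classify} known to us is Scavia's; our comments and numbering refer to the arXiv version of \cite{scavia}. There the negative cases are reduced to small subgroups, using group-theoretic classifications due to Miller and R\'edei. Three pairs $(G,d)$ are then excluded by means of particular central extensions, and one by the known answer for $T$ itself. The pairs $(Q_8,4)$ and $((\Z/2\Z)^3,2)$ are excluded by computer. The positive cases rest on theorems of Endo and Miyata \cite{em75,em82} on the invertibility of lattices over cyclic and dihedral groups.

We use none of these ingredients, and we treat all $p$-groups at once. Retract rationality forces a certain lattice to become a sum $\bigoplus_j\Z_p[G/K_j]$ after completion at $p$. Its rank, its invariants and the action of the norm element impose numerical conditions on the orders $|K_j|$. These conditions imply that $G$ is generated by one element or, if $d=2$, by two involutions. For the converse we write down two presentations by permutation lattices, which even give stable rationality (Proposition \ref{positive}). Beyond textbook material, the only input is Saltman's criterion for retract rationality of tori, which \cite{scavia} also uses.

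Several ideas are borrowed. The tori $T_d$, and the observation behind Theorem \ref{periodicity}(a)--(c), are Scavia's; our argument for (d) replaces his localization lemma by a product decomposition. The resolution in Section \ref{sec:res} is a pruned form of the one in \cite[\S6]{scavia}. Testing invertibility by completing at $p$ and comparing numerical invariants is a familiar device in the theory developed by Endo and Miyata. The closest precedent for our count that we know is due to Bouc, Stancu and Webb \cite[\S6]{bsw}. They rule out certain permutation resolutions in characteristic $p$ by discarding free summands and comparing dimensions, after reducing to four types of minimal groups. Cyclic and dihedral groups are the exceptions in their theorem too, as they are in the work of Hasegawa, Kanai and Oki on multinorm one tori \cite{hko}.

\section{Preliminaries}\label{sec:prelim}

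A $k$-variety $X$ is \emph{retract rational} if there are rational maps $f\colon X\dashrightarrow\A^n$ and $g\colon\A^n\dashrightarrow X$ such that $g\circ f$ is defined and is the identity. This property is a stable birational invariant. If $X$ and $Y$ are tori and $X\times Y$ is retract rational, then so is $X$. Indeed, we may assume $\dim X>0$. Then $k(X)$ is infinite, so $Y(k(X))$ is dense in $Y_{k(X)}$. Hence the projection $X\times Y\to X$ has a rational section meeting any given dense open set, and we compose the maps $f$ and $g$ for $X\times Y$ with such a section and with the projection.

A quasi-split torus $S$ is open in a linear representation of $S$. So for every closed subgroup scheme $A\subseteq S$, the torus $S/A$ represents $BA$. Every torus $T$ embeds in such an $S$. The generic fiber of $S\to S/T$ is a \emph{generic $T$-torsor}, and the order $e(T)$ of its class is independent of the embedding; see \cite[\S2]{scavia} for these definitions.

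Let $G$ be a finite group. A $G$-lattice $N$ is \emph{permutation} if it is a direct sum of lattices $\Z[G/K]$, \emph{invertible} if it is a direct summand of a permutation lattice, and \emph{coflasque} if $H^1(K,N)=0$ for all subgroups $K\subseteq G$. We write $\hat H^i$ for Tate cohomology. By Shapiro's lemma, $\hat H^{\pm1}$ vanishes on permutation lattices, and $\hat H^0(G,\Z[G/K])\cong\Z/|K|\Z$. The next two lemmas are standard.

\begin{lemma}\label{criterion}
Let $X$ be a $k$-torus split by a Galois extension with group $G$, and let $M$ be its cocharacter lattice. Let $0\to N\to P\to M\to0$ be an exact sequence of $G$-lattices with $P$ permutation.
\begin{enumerate}[label=(\alph*)]
\item If $N$ is permutation, then $X$ is stably rational.
\item If $k$ is infinite, $N$ is coflasque and $X$ is retract rational, then $N$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). Here $X=S/S'$ with $S$ and $S'$ quasi-split, hence rational. By Hilbert's Theorem 90, $S$ is birational to $X\times S'$.

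(b). The dual sequence is a flasque resolution of the character lattice of $X$. Saltman's criterion \cite[Theorem 3.14]{saltman} says that $X$ is retract rational if and only if the last term of such a resolution is invertible. Duality preserves invertibility.
\end{proof}

\begin{lemma}\label{padic}
If $G$ is a $p$-group and $N$ is an invertible $G$-lattice, then $N\otimes\Z_p$ is a direct sum of modules $\Z_p[G/K]$.
\end{lemma}

\begin{proof}
The ring $\Z_p[G]$ is local, so the cyclic modules $\Z_p[G/K]$ are indecomposable. Apply the Krull--Schmidt theorem for finitely generated $\Z_p[G]$-modules \cite[\S6]{cr}.
\end{proof}

\section{Proof of Theorem \ref{periodicity}}

Embed $T$ in a quasi-split torus $S$, and put $Q:=S/T$ and $T_d:=S/T[d]$. These tori represent $BT$ and $BT[d]$. Let $\xi\in H^1(k(Q),T)$ be the class of the generic fiber of $S\to Q$, which has order $e(T)$.

The map $T_d\to Q$ is a torsor under $T/T[d]$, and the $d$-th power map identifies this group with $T$. In other words, $T_d\to Q$ is the pushforward of $S\to Q$ along $d\colon T\to T$. Therefore \emph{$k(T_d)$ is the function field of a $T$-torsor over $k(Q)$ of class $d\xi$.}

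\begin{proof}[Proof of Theorem \ref{periodicity}]
(a). Torsors with equal or opposite classes are isomorphic as varieties, so $k(T_m)\cong k(T_n)$.

(b). Since $n\xi=0$, the torus $T_n$ is birational to $T\times Q$.

(c). Apply (a) with $m=1$, noting that $T_1=S$ is rational.

(d). Suppose that $m$ and $n$ generate the same subgroup of $\Z/e(T)\Z$. Then $m\equiv an\pmod{e(T)}$ for some $a\geq1$ prime to $e(T)$. By the Chinese Remainder Theorem we may take $a$ prime to $n$ as well, so that $T[an]\cong T[a]\times T[n]$. By (a), $T_m$ is stably birational to $T_a\times T_n$. Thus, if $T_m$ is retract rational, so is $T_n$. The converse follows by symmetry, and the last assertion is the case $n=1$.
\end{proof}

\section{Norm one tori}

From now on $L/k$ is a finite Galois extension with group $G$, and we take $T=R^{(1)}_{L/k}(\G_m)$ and $S=R_{L/k}(\G_m)$. For every field $F\supseteq k$, the group $H^1(F,T)$ is the quotient of $F^\times$ by the norms from $F\otimes_kL$. Hence $e(T)$ divides $|G|$.

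Let $\Lambda:=\Z[G]$, let $\eps\colon\Lambda\to\Z$ be the augmentation, and let $I:=\ker\eps$. For a subgroup $H\subseteq G$ put $\sigma_H:=\sum_{h\in H}h$. The left ideal $\Lambda\sigma_H\cong\Z[G/H]$ consists of the elements whose coefficients are constant on each coset $gH$. In particular it is \emph{saturated} in $\Lambda$, meaning that the quotient is torsion-free.

The homomorphism $x\mapsto(x^d,\on{N}_{L/k}(x))$ from $S$ to $S\times\G_m$ has kernel $T[d]$. By comparing dimensions, it identifies $T_d$ with the torus $\{(y,t):\on{N}_{L/k}(y)=t^d\}$. So the cocharacter lattice of $T_d$ is
\[M_d:=\{x\in\Lambda:\ \eps(x)\in d\Z\}.\]

\begin{prop}\label{positive}
$BT[d]$ is stably rational in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $G$ is cyclic and $d$ divides $|G|$;
\item $G$ is dihedral of order divisible by $4$, and $d=2$.
\end{enumerate}
\end{prop}

\begin{proof}
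In each case we give a presentation to which Lemma \ref{criterion}(a) applies.

(a). Let $g$ generate $G$, and let $H$ be the subgroup of order $d$. The map
\[\Lambda\oplus\Lambda\sigma_H\to M_d,\qquad (x,y)\mapsto x(g-1)+y\]
is onto, because $M_d=I+\Z\sigma_H$. Its kernel thus has rank $|G|/d$. The pairs $(x,-x(g-1))$ with $x\in\Lambda\sigma_H$ form a saturated sublattice of the kernel of the same rank. So they form the whole kernel, which is isomorphic to $\Z[G/H]$.

(b). Let $s,t$ be involutions generating $G$. Then $z:=(st)^{|G|/4}$ is a central involution, and $K_1:=\ang{s,z}$ and $K_2:=\ang{t,z}$ have order $4$. Consider the sum map
\[\Lambda(1+s)\oplus\Lambda(1+t)\oplus\Lambda(1+z)\to M_2.\]
Modulo its image, a word of length $i$ in $s$ and $t$ is congruent to $(-1)^i$. Hence $2\equiv1+z\equiv0$, and so $g\equiv1$ for all $g\in G$. The map is therefore onto, and its kernel has rank $|G|/2$. The triples $(x,y,-x-y)$ with $x\in\Lambda\sigma_{K_1}$ and $y\in\Lambda\sigma_{K_2}$ form a saturated sublattice of the kernel of the same rank. So the kernel is isomorphic to $\Z[G/K_1]\oplus\Z[G/K_2]$.
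\end{proof}

\section{A coflasque resolution of $M_d$}\label{sec:res}

In this section $G$ is a $p$-group and $d>1$ is a divisor of $|G|$. Let $V:=G/[G,G]G^p$, written additively, let $g\mapsto\bar g$ be the projection, and put $r:=\dim_{\F_p}V$. By Burnside's basis theorem, a subset of $G$ generates $G$ as soon as its image spans $V$. Choose $g_1,\dots,g_r\in G$ lifting a basis of $V$; then $I=\sum_i\Lambda(g_i-1)$.

Let $c\geq1$ be the number of subgroups $H\subseteq G$ of order $d$. Define
\[P:=\Lambda^r\oplus\bigoplus_{|H|=d}\Lambda\sigma_H,\qquad \beta\big((x_i),(y_H)\big):=\sum_ix_i(g_i-1)+\sum_Hy_H\in M_d.\]
The image of $\beta$ contains $I$ and an element of augmentation $d$. So, with $N:=\ker\beta$, we have an exact sequence
\begin{equation}\label{res}
0\to N\to P\xrightarrow{\beta}M_d\to0.
\end{equation}

\begin{lemma}\label{coflasque}
The lattice $N$ is coflasque.
\end{lemma}

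\begin{proof}
Let $K\subseteq G$ be a subgroup. Since $H^1(K,P)=0$, we must show that $\beta(P^K)=M_d^K$. An element of $M_d^K$ has the form $\sigma_Kx$ with $x\in\Lambda$, and its augmentation is divisible by both $d$ and $|K|$. If this augmentation is zero, then $x\in I\subseteq\beta(P)$, and so $\sigma_Kx\in\beta(P^K)$.

It remains to find an element of $\beta(P^K)$ of augmentation $\max(d,|K|)$. As $G$ is a $p$-group, some subgroup $H$ of order $d$ contains $K$ or is contained in $K$. Let $K'$ be the larger of $H$ and $K$. Then $\sigma_{K'}$ is a $K$-invariant element of the summand $\Lambda\sigma_H$, and it has the required augmentation.
\end{proof}

\begin{prop}\label{count}
Suppose that $N\otimes\Z_p\cong\bigoplus_{j=1}^{\ell}\Z_p[G/K_j]$. Put $n_j:=|K_j|$, and let $u$ be the number of indices $j$ with $n_j=1$.
\begin{enumerate}[label=(\alph*)]
\item We have $\ell=r+c-1$ and $\sum_j1/n_j=r-1+c/d$.
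\item There is an exact sequence
\[0\to G^{\mathrm{ab}}\otimes\Z/d\Z\to\bigoplus_j\Z/n_j\Z\to(\Z/d\Z)^{c-1}\to0.\]
\item If $d>2$, then $u=0$. If $d=2$, the involutions of $G$ span a subspace of $V$ of dimension at least $u$.
\end{enumerate}
\end{prop}

\begin{proof}
(a). Tensor \eqref{res} with $\Q$, and note that $M_d\otimes\Q=\Q[G]$. The dimensions of the $G$-invariants give the first equality. The total dimensions, divided by $|G|$, give the second.

(b). Since $\hat H^{-1}(G,P)=0$ and $H^1(G,N)=0$, the sequence
\[0\to\hat H^{-1}(G,M_d)\to\hat H^0(G,N)\to\hat H^0(G,P)\to\hat H^0(G,M_d)\to0\]
is exact. Its terms are finite $p$-groups, so tensoring with $\Z_p$ does not change them. The two middle terms are therefore $\bigoplus_j\Z/n_j\Z$ and $(\Z/d\Z)^c$. From $0\to M_d\to\Lambda\to\Z/d\Z\to0$ we find the outer terms:
\begin{align*}
\hat H^{-1}(G,M_d)&\cong H_1(G,\Z/d\Z)=G^{\mathrm{ab}}\otimes\Z/d\Z,\\
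\hat H^{0}(G,M_d)&\cong\hat H^{-1}(G,\Z/d\Z)=\Z/d\Z.
\end{align*}
Finally, a surjection $(\Z/d\Z)^c\to\Z/d\Z$ has kernel isomorphic to $(\Z/d\Z)^{c-1}$.

(c). The element $\sigma_G$ acts on $\F_p[G/K]$ with rank one if $K=1$, and as zero otherwise. Hence $u=\dim\sigma_G(N/pN)$. We compute this space inside $P/pP$, which contains $N/pN$ because $M_d$ is torsion-free.

Let $\nu=((x_i),(y_H))\in N$. Each $\eps(y_H)$ is divisible by $d$, so $\sigma_Gy_H=\eps(y_H)\sigma_G$ lies in $p\Lambda\sigma_H$. Thus
\[\sigma_G\nu\equiv\big((\eps(x_i)\sigma_G),0\big)\pmod{pP}.\]
It follows that $\sigma_G\nu\mapsto\sum_i\eps(x_i)\bar g_i$ is a well-defined linear embedding of $\sigma_G(N/pN)$ in $V$.

To bound its image, extend $g\mapsto\bar g$ to an additive map $\pi\colon\Lambda\to V$. Let $W\subseteq V$ be the span of the $\pi(\sigma_H)$ with $|H|=d$. For all $g\in G$ we have
\[\pi(g(g_i-1))=\bar g_i,\qquad \pi(g\sigma_H)=d\bar g+\pi(\sigma_H)=\pi(\sigma_H).\]
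Applying $\pi$ to the relation $\beta(\nu)=0$ thus gives $\sum_i\eps(x_i)\bar g_i\in W$. Hence $u\leq\dim W$.

If $d=2$, then $W$ is the span of the images of the involutions. Suppose that $d>2$. A linear form $V\to\F_p$ either vanishes on $H$ or takes each value $d/p$ times on $H$. Its value on $\pi(\sigma_H)$ is accordingly $0$ or $d(p-1)/2$, and the latter is divisible by $p$ because $d>2$. So $W=0$.
\end{proof}

\section{Proof of Theorem \ref{classify}}

Since $e(T)$ divides $|G|$, Theorem \ref{periodicity}(d) allows us to replace $d$ by $\gcd(d,|G|)$. This does not affect whether one of (i)--(iii) holds. The case $d=1$ is trivial, so assume that $d>1$ divides $|G|$. If (ii) or (iii) holds, Proposition \ref{positive} shows that $BT[d]$ is retract rational.

Conversely, suppose that $BT[d]$ is retract rational. We must show that $G$ is cyclic, or that $d=2$ and $G$ is dihedral. If $k$ is finite, then $G$ is cyclic, so let $k$ be infinite. By Lemmas \ref{coflasque} and \ref{criterion}(b), the lattice $N$ in \eqref{res} is invertible. By Lemma \ref{padic}, Proposition \ref{count} applies. We keep its notation and refer to its parts as (a), (b), (c).

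\smallskip
\noindent\emph{Case $d>2$.} By (c), each of the $r+c-1$ numbers $n_j$ is at least $2$. By the surjection in (b), at least $c-1$ of them are at least $d$. So (a) gives
\[r-1+\frac cd=\sum_j\frac1{n_j}\leq\frac r2+\frac{c-1}d.\]
Thus $r\leq2-2/d<2$, and $G$ is cyclic.

\smallskip
\noindent\emph{Case $d=2$.} Here $p=2$ and $G^{\mathrm{ab}}\otimes\Z/2\Z=V$. By (a) and (b),
\[\sum_{j=1}^\ell\Big(1-\frac2{n_j}\Big)=1-r,\qquad\prod_{j=1}^\ell n_j=2^{r+c-1}=2^\ell.\]
Let $J:=\{j:n_j\geq4\}$. Separating the terms with $n_j=1$ or $n_j=2$, we obtain
\begin{equation}\label{final}
\sum_{j\in J}\Big(1-\frac2{n_j}\Big)=1-(r-u),\qquad\prod_{j\in J}\frac{n_j}2=2^u.
\end{equation}
If $J$ is empty, then $u=0$ and $r=1$, so $G$ is cyclic.

If $J$ is not empty, the sum in \eqref{final} is positive. As $u\leq r$ by (c), we get $u=r$, and the sum equals $1$. Its terms lie in $[1/2,1)$, so there are exactly two of them, both with $n_j=4$. The product in \eqref{final} now gives $r=u=2$. By (c), the images of two involutions form a basis of $V$. These two involutions generate $G$, so $G$ is dihedral. \qed

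\begin{rmk}
The two computer calculations of \cite[Proposition 7.2]{scavia} become the following. For $(G,d)=(Q_8,4)$ we have $r=2$ and $c=3$, and the inequality above reads $7/4\leq3/2$. For $((\Z/2\Z)^3,2)$ we have $r=3$, whereas \eqref{final} has no solution with $u\leq r$ and $r>2$.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{bsw} S. Bouc, R. Stancu and P. Webb, \emph{On the projective dimensions of Mackey functors}, arXiv:1503.03955.

\bibitem{cr} C. W. Curtis and I. Reiner, \emph{Methods of representation theory}, Vol. I, Wiley, New York, 1981.

\bibitem{em75} S. Endo and T. Miyata, \emph{On a classification of the function fields of algebraic tori}, Nagoya Math. J. \textbf{56} (1975), 85--104.

\bibitem{em82} S. Endo and T. Miyata, \emph{Integral representations with trivial first cohomology groups}, Nagoya Math. J. \textbf{85} (1982), 231--240.

\bibitem{hko} S. Hasegawa, K. Kanai and Y. Oki, \emph{The rationality problem for multinorm one tori}, arXiv:2504.04078.

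\bibitem{lenstra} H. W. Lenstra, Jr., \emph{Rational functions invariant under a finite abelian group}, Invent. Math. \textbf{25} (1974), 299--325.

\bibitem{saltman} D. J. Saltman, \emph{Retract rational fields and cyclic Galois extensions}, Israel J. Math. \textbf{47} (1984), 165--215.

\bibitem{scavia} F. Scavia, \emph{On the Noether Problem for torsion subgroups of tori}, Pacific J. Math. \textbf{306} (2020), no. 2, 699--719; arXiv:1812.05426.

\bibitem{swan} R. G. Swan, \emph{Invariant rational functions and a problem of Steenrod}, Invent. Math. \textbf{7} (1969), 148--158.

\end{thebibliography}

\end{document}
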